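\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Size-independent error bounds for the perturbative continued-fraction
method for Brownian spins and dipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Continued fractions (CF) solve the Fokker--Planck equation of one nonlinear
Brownian spin to any desired accuracy \cite{risken}, and remain practical for
two \cite{titov}. Garc\'{\i}a-Palacios \cite{gp} carried them over to large
assemblies by expanding the moment equations in the coupling, and tested the
second order against a formula of Zwanzig \cite{zwanzig}. However, neither this
expansion nor other low-order and mean-field treatments \cite{low} bound what
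has been neglected. The rigorous expansions for the dynamics known to us
\cite{rigorous} need absolutely summable couplings, which excludes dipoles in
three dimensions, while the renormalisation-group results for the dipole gas
\cite{rg} concern the statics. Here we bound the error for dipolar systems at
\emph{every order}, uniformly in the number of spins, the time and the
frequency. We show that the general bound is optimal, and that a much stronger
one holds in the presence of symmetry.

The energy of $N$ unit spins, in units of $k_{\rm B}T$, is
\[
\mathcal H=\sum_i U_i(\vec s_i,t)-gE,\qquad
E=\tfrac12\sum_i\vec s_i\cdot\vec b_i,\qquad
\vec b_i=\sum_{j\ne i}J_{ij}\vec s_j ,
\]
with $J$ real and symmetric. The potentials $U_i$ contain the anisotropy, bias
and driving. They are smooth in $\vec s$ and continuous in $t$, with $C^3$ norms
bounded uniformly in $i$ and $t$. Let $\tau_{\rm D}$ be the free diffusion time
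and $0<\lambda\le\infty$ the damping. With time in units of $2\tau_{\rm D}$,
Brown's equation \cite{brown} gives ${\rm d}\av f/{\rm d}t=\av{\cL f}$, where
$\cL=\cL_0+g\cV$ and
\[
\cL_0=\sum_i\big(\Delta_i-\nabla U_i\cdot\vec D_i\big),\qquad
\cV=\sum_i\vec b_i\cdot\vec D_i,\qquad
\vec D=\nabla-\lambda^{-1}\vec s\wedge\nabla .
\]
Here $\nabla$ and $\Delta$ act on the sphere. Below, $C$ and $c$ are positive
constants that depend only on $\lambda$ and on the bound for the potentials.

For any initial state independent of $g$, writing $\av f=\sum_ng^n\av f_n$ gives
the hierarchy of Ref.~\cite{gp},
\[
{\rm d}\av f_n/{\rm d}t=\av{\cL_0f}_n+\av{\cV f}_{n-1}.
\]
We take its levels to be solved exactly, and call $\cE_n$ the error made by
keeping only the orders below $n\ge1$. Let $P(t',t)$ be the uncoupled
propagator of observables. It is a product of one-spin propagators $P_i$, the
objects handled by CF methods. For $0<t_n<\dots<t_1<t$ put
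\begin{equation}\label{Fn}
F_n=\cV P(t_n,t_{n-1})\cdots\cV P(t_1,t)f .
\end{equation}
By Duhamel's formula, $\av f_n$ is the time integral of the average of $F_n$ in
the uncoupled state at $t_n$. The error $\cE_n$ is $g^n$ times the same integral
with the exact state.

For static potentials we also consider the equilibrium state $\mu_g$, and the
susceptibility $\chi(\omega)$ of $f$ to probing fields
$\vec h_ie^{{\rm i}\omega t}$ with $|\vec h_i|\le1$. Set $z={\rm i}\omega$ and
$\cV_h=\sum_i\vec h_i\cdot\vec D_i$. Let $R_z=(z-\cL_0)^{-1}$ and
$G_z=(z-\cL)^{-1}$ act on functions modulo constants, so that
$\chi=\mu_g(\cV_hG_zf)$. The identity $\mu_g(F)=\mu_0(F)+g\mu_g(\cV R_0F)$ gives
$\cE_n=g^n\mu_g((\cV R_0)^nf)$ for equilibrium averages. Together with
$G_z=R_z+gG_z\cV R_z$, it gives for the susceptibility
\begin{gather}
\chi_n=\sum_{k\le n}\mu_0(F_{n,k}),\qquad
F_{n,k}=(\cV R_0)^{n-k}\,\cV_hR_z\,(\cV R_z)^kf,\nonumber\\
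\cE_n=g^n\Big[\sum_{k<n}\mu_g(F_{n,k})+\mu_g\big(\cV_hG_z(\cV R_z)^nf\big)\Big].
\label{chi}
\end{gather}

By a \emph{dipolar assembly} we mean spins at arbitrary points of
$\mathbb R^3$, at mutual distances $r_{ij}\ge1$, with
\[
J_{ij}=m_im_j\,(3\hat r_{ij}\hat r_{ij}^{\,\rm T}-1)/r_{ij}^3,\qquad 0<m_i\le1 .
\]
We also admit a simple cubic lattice in a periodic cube of odd side, with the
nearest-image convention. A \emph{site average} is an observable
$f=N^{-1}\sum_i\phi_i(\vec s_i)$ with $\|\phi_i\|_{C^1}\le1$; the magnetisation
per spin is a multiple of one. Our results are the following.

\begin{itemize}
\item[(A)] \emph{Let $\bar J=\max_i\sum_{j\alpha\beta}|J_{ij}^{\alpha\beta}|$,
and let $K$ be the one-spin constant in Eq.~\eqref{K}. If $f$ is a product of
$k$ one-spin functions bounded by $1$, then
\[
|\av f_n|\le K^k(K^2\bar J)^n,\qquad |\chi_n|\le3(n+1)K^{k+1}(K^2\bar J)^n ,
\]
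and both series converge to the exact values for $|g|K^2\bar J<1$.}

\item[(B)] \emph{For any site average in any dipolar assembly,
\begin{equation}\label{B}
|\cE_n|\le(Cn|g|)^n .
\end{equation}
This holds for all real $g$, at all times and in equilibrium. It holds for the
susceptibility at all frequencies if $|g|\le g_0$, an absolute constant.}

\item[(C)] \emph{Suppose moreover that either (i) the $U_i$ are even and
$\lambda=\infty$, or (ii) the spins are identical and fill the periodic lattice,
with any bias and damping. For $|g|\le g_0$, equilibrium averages and
susceptibilities then obey}
\begin{equation}\label{C}
|\cE_n|\le\big(C|g|\log(n+1)\big)^n .
\end{equation}

\item[(D)] \emph{There are arbitrarily large dipolar assemblies, with
$U_i=0$ or $-s_i^z$, whose equilibrium magnetisation per spin has a pole at
$|g|\le C/\log N$. For every large $n$, one of them has $|\av f_k|\ge(ck)^k$ for
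$k=n$ or $k=n+1$.}
\end{itemize}

Statement (A) is a version of the results of Ref.~\cite{rigorous} that allows
driving and precession, and we use it mainly as a tool. It covers chains and
films. In three dimensions $\bar J$ grows like $\log N$, so it only gives a
radius of convergence $c/\log N$. By (D), neither this radius nor the growth in
Eq.~\eqref{B} can be improved in general, apart from constants.

\medskip
To prove (A), let $\|\cdot\|$ be the supremum norm on the sphere, and define
\begin{equation}\label{K}
K=\sup_{i,t,\tau}\|P_i(t-\tau,t)\|
+\int_0^\infty\sup_{i,t,\alpha}\|D^\alpha P_i(t-\tau,t)\|\,{\rm d}\tau .
\end{equation}
The integrand is at most $C\tau^{-1/2}e^{-c\tau}$, by parabolic smoothing at
short times and Doeblin's contraction of the oscillation at long times. The same
is true in the $C^1$ norm, which we shall use later. For free spins, the reverse
Poincar\'e inequality
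$\|\nabla e^{\tau\Delta}\phi\|\le(e^{2\tau}-1)^{-1/2}\|\phi\|$ \cite{bgl} gives
$K\le1+\frac\pi2\sqrt{1+\lambda^{-2}}$.

We renorm the one-spin functions in the spirit of Miyadera's perturbation theorem
\cite{miyadera}. With $\phi(\tau)=P(t-\tau,t)\phi$, put
\[
a(\tau)=\sup_{\tau'\ge0}\|\phi(\tau')\|
+\int_\tau^\infty\max_\alpha\|D^\alpha\phi(\tau')\|\,{\rm d}\tau',
\qquad [\phi]_t=a(0).
\]
Then $\|\phi\|\le[\phi]_t\le K\|\phi\|$. At the time $t-\tau$ we have
\begin{equation}\label{three}
[\phi(\tau)]\le a(\tau),\qquad
[D^\alpha\phi(\tau)]\le-Ka'(\tau),\qquad
[s^\beta\phi(\tau)]\le K\|s^\beta\|\,a(\tau).
\end{equation}
Give a product $\prod_v\phi_v$ over distinct spins the \emph{weight}
$\prod_v[\phi_v]$, and add the weights in a sum of products. Each term of
$\cV P$ differentiates one factor, and multiplies another one (possibly the
constant $1$) by $s^\beta$. The choice of the differentiated factor costs
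nothing, because
\begin{equation}\label{key}
\sum_v\int_0^\infty(-a_v')\prod_{u\ne v}a_u\,{\rm d}\tau\le\prod_va_v(0).
\end{equation}
Hence each $\cV P$, integrated over time, multiplies the weight by at most
$K^2\bar J$. So does $\cV R_z$, since $|e^{-z\tau}|=1$, while $\cV_hR_z$
multiplies it by at most $3K$. The weight dominates the supremum norm, which
gives the bounds in (A). The errors tend to zero as well; for the last term of
Eq.~\eqref{chi} we use that $\cV_hG_z$ is bounded at fixed $N$. This proves (A).

\medskip
For \emph{dipoles}, the sums over distant spins must be done before taking
absolute values. Label each spin by the integer part $x\in\mathbb Z^3$ of twice
its position (by its site, in the periodic case). The labels are distinct, and
$|J_{xy}|\le C|x-y|^{-3}$. For functions of the label we use the norms
$\|w\|_p=(N^{-1}\sum_x|w_x|^p)^{1/p}$, which increase with $p$. Each component of
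$J$ satisfies
\begin{equation}\label{CZ}
\|J\|_{p\to p}\le C\max(p,p'),\qquad 1/p+1/p'=1 .
\end{equation}
Indeed, this is the Calder\'on--Zygmund bound for the principal-value dipole
kernel in $\mathbb R^3$ \cite{stein}. The kernel is harmonic, so its values are
unchanged when every spin is smeared over a ball of radius $1/3$, and the
self-terms vanish by symmetry. In a periodic cube of side $M$, first multiply the
kernel on $\mathbb Z^3$ by $\prod_\alpha(1-2|x_\alpha-y_\alpha|/M)_+$. This factor
is an average of plane waves, so it does not increase the norm, and neither does
periodisation. The result differs from the nearest-image kernel by a kernel with
absolute sum at most $C$.

Now fix the order $n$. Call a bond \emph{short} if $|x-y|\le n^2$, and
\emph{long} otherwise. The short part of $J$ has absolute row and column sums at
most $C\log(n+1)$. Write the long part as $\ell A$, with $\ell=C_0\log(n+1)$. For
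a large enough absolute constant $C_0$, every component of $A$, and its
transpose, obeys
\begin{equation}\label{A}
\|A\|_{2\to2}\le\tfrac12,\qquad
\sum_yA_{xy}^2\le n^{-6},\qquad
\|A\|_{p\to p}\le Cn/\ell\quad\text{if }p,p'\le4(n+1).
\end{equation}

We expand $F_n$ in \emph{diagrams}. A diagram has vertices $v$, grouped into
rigid clusters $c$. A vertex of $c$ sits at $x_v=x_c+d_v$, where the offsets
$d_v$ are fixed and one of them is zero. It carries a family of one-spin
functions $\phi_{v,x}$, indexed by the site. Some pairs of vertices are joined by
long lines, which connect all the clusters. The value of the diagram is
\[
\frac1N\sum_{(x_c)}{}'\ \prod_v\phi_{v,x_v}(\vec s_{x_v})
\prod_{\rm lines}A^{\alpha\beta}_{x_ux_v},
\]
where the prime requires the $x_v$ to be distinct sites of the assembly. Its
weight is $n^{-\nu}\prod_v[\phi_v]$, where $\nu$ is the number of independent
loops in the graph of clusters. The brackets are now built from the norm
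$\max_x\|\phi_x\|_{C^1}$, and Eqs.~\eqref{three} and \eqref{key} hold unchanged.
A site average is a diagram with a single vertex, whose cluster we call the root.

Let $\cV P$ act on a diagram with at most $n$ vertices, differentiating the
vertex $v$. For a short bond to $x_v+d$, we absorb the coefficient
$J^{\alpha\beta}_{x,x+d}$ in $\phi_{v,x}$, at a cost $C|d|^{-3}$. If the cluster
of $v$ already has a vertex at that offset, nothing else changes. Otherwise,
either the site is vacant and a vertex is added to the cluster, or it is occupied
by a vertex of another cluster. In the last case the two clusters fuse rigidly,
and $\nu$ increases by one. A long bond costs $\ell$ and adds a line. This line
ends either at a new one-vertex cluster, or at an old vertex, and then $\nu$ again
increases by one. There are at most $n$ choices of an old vertex, and the factor
$n^{-\nu}$ pays for them. By Eq.~\eqref{key}, each step multiplies the
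time-integrated weight by at most $C\ell$, while $\cV_hR_z$ multiplies it by at
most $C$. Thus $F_n$, $F_{n,k}$ and $(\cV R_z)^nf$ have total weight at most
$(C\ell)^n$.

Two averages turn each diagram into a \emph{tree}. The first cuts the $\nu$ lines
outside a spanning tree of the clusters, by a variant of Krivine's device
\cite{krivine}. For each of them take new independent standard Gaussians $\xi_x$.
Put $\Gamma_{xy}=\operatorname{arsinh}(nA_{xy})$ and
$\sigma_y=\sum_x\Gamma_{xy}^2\le1$. Centred Gaussians satisfy
$\Ex\sin X\sin Y=e^{-\Ex(X^2+Y^2)/2}\sinh\Ex XY$, so
\[
A_{xy}=\frac en\;\Ex\Big[\sin\xi_x\cdot
e^{(\sigma_y-1)/2}\sin(\Gamma^{\rm T}\xi)_y\Big].
\]
Both factors in the bracket are odd in $\xi$ and bounded by $1$. The prefactors
supply the $n^{-\nu}$ of the weight, up to $e^\nu$. Since
$|\operatorname{arsinh}u-u|\le u^2$, Eq.~\eqref{A} and Schur's test give
$\|\Gamma\|_{2\to2}\le n+1$.

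The second average removes the prime, by a smooth form of colour coding
\cite{ayz}. (Bourgain \cite{bourgain} likewise imposed constraints on chains of
singular integrals at an exponential cost, by other means.) Suppose there are
$m\le n+1$ vertices. Let $\rho_k$ be the tent function of height $1$ on
$[(k-1)/m,k/m]$, and let $\rho=\sum_{k=1}^me^{{\rm i}\varphi_k}\rho_k$. Take
further independent standard Gaussians $\theta_x$. The average of
$e^{-{\rm i}\sum\varphi_k}\prod_v\rho(\theta_{x_v})$ over the phases is the sum
over permutations $\sum_\pi\prod_v\rho_{\pi(v)}(\theta_{x_v})$. This vanishes if
two sites coincide. Otherwise its expectation is the constant
$m!\prod_k\Ex\rho_k\ge(9e)^{-m}$.

Consequently $F_n$, $F_{n,k}$ and $(\cV R_z)^nf$ are superpositions of Gaussian
averages of tree sums
\begin{equation}\label{T}
T=\frac1N\sum_{(x_c)}\ \prod_cw_c(x_c)\prod_{\text{edges }cc'}A(x_c,x_{c'}).
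\end{equation}
The moduli of the coefficients, summed and integrated over the times, total at
most $(C\ell)^n$. The kernels are shifted components of $A$, and still obey
Eq.~\eqref{A}. The function $w_c$ collects the normalised $\phi_v$, the sines and
the $\rho$'s of its cluster, so $|w_c|\le1$. Regard each of these factors as a map
from $(\vec s,\xi,\theta)$ to $\mathbb C^N$, with Euclidean distances. Their
Lipschitz constants are at most $1$, $n+1$ and $2m$, respectively. Lipschitz
constants add in a pointwise product of maps bounded by $1$, so
\begin{equation}\label{lip}
\sum_c\operatorname{Lip}(w_c)\le Cn^2 .
\end{equation}

\medskip
To prove (B), we note that for arbitrary functions $w_c$
\begin{equation}\label{holder}
|T|\le(Cn/\ell)^n\prod_c\|w_c\|_{p_c}
\qquad\text{if }\ \sum_c1/p_c\le3/4 .
\end{equation}
For, if there are $k\le n+1$ clusters, add $1/(4k)$ to every $1/p_c$, and sum
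from the leaves to the root with H\"older's inequality. Each kernel then acts on
a space with $1/(4k)\le1/p\le1-1/(4k)$, where Eq.~\eqref{A} applies. With all
$p_c=\infty$, we find that the time-integrated supremum of $F_n$ is at most
$(Cn)^n$, and likewise for $(\cV R_0)^nf$ and $F_{n,k}$. This gives
Eq.~\eqref{B}, except for the last term of Eq.~\eqref{chi}.

For that term we use a theorem of Bauerschmidt and Bodineau
\cite[Theorem 1 and Remark (ii)]{bb}. It states that unit spins obey a
logarithmic Sobolev inequality uniformly in $N$, provided that the one-spin
measures obey one uniformly in an added field, and that the spectrum of the
coupling has width bounded by a constant below $1$. (The coupling enters their
proof only as a quadratic form on $\mathbb R^{3N}$, so it may be tensorial.) The
first condition holds for $U_i=0$ \cite{bb}, and survives bounded perturbations
\cite{bgl}. By Eq.~\eqref{CZ}, the second holds for $|g|\le g_0$. Hence $\mu_g$,
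times any number of Gaussians, obeys the Poincar\'e inequality, and every
Lipschitz function $X$ satisfies \cite{bgl}
\begin{equation}\label{conc}
{\rm Prob}\big(|X-\Ex X|>u\big)\le4\exp\big[-cu^2/\operatorname{Lip}(X)^2\big].
\end{equation}
From here on $\Ex$ includes the average over $\mu_g$.

Let $u=G_zF$ have zero mean. The precession is antisymmetric in $L^2(\mu_g)$, so
$\mu_g(|\nabla u|^2)=\operatorname{Re}\mu_g(u^*F)$. Applying the Poincar\'e
inequality to $u$ and to $F$, we obtain
\begin{equation}\label{last}
|\mu_g(\cV_hG_zF)|\le C\big[N\mu_g(|\nabla F|^2)\big]^{1/2}.
\end{equation}
The derivative of $w_c$ along a unit vector in spin space has
$\|\cdot\|_2\le\operatorname{Lip}(w_c)/\sqrt N$. Choosing the best direction at
each point, we get
\begin{equation}\label{grad}
\sqrt N\,|\nabla T|\le\sqrt2\sum_c\operatorname{Lip}(w_c)\,|T_c| ,
\end{equation}
where $T_c$ is $T$ with $w_c$ replaced by a random function $\zeta$ with
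$\|\zeta\|_2\le1$. Equations~\eqref{lip} and \eqref{holder} now complete the proof
of (B).

\medskip
To prove (C), it suffices to show that $\Ex|T|^2\le C$ for the trees of
$(\cV R_0)^nf$ and $F_{n,k}$, and for the trees $T_c$ of Eq.~\eqref{grad}. In
these three cases we mark, respectively, the root, the cluster on which $\cV_h$
acted, and the cluster that carries $\zeta$. Call the path from the root to the
marked cluster the \emph{spine}. The idea is that each branch off the spine
produces a field which is almost never large.

Let $\Pi$ be the nearest-point projection of $\mathbb C$ on the unit disc. For the
clusters off the spine define, starting from the leaves,
\[
Z_c=w_c\prod_{c'\text{ child of }c}\Pi(X_{c'}),\qquad X_c=AZ_c ,
\]
where $A$ is the kernel joining $c$ to its parent. Then $|Z_c|\le1$. Both $\Pi$
and $A$ are contractions, so Eq.~\eqref{lip} gives
$\operatorname{Lip}(Z_c)\le Cn^2$. By the second bound in Eq.~\eqref{A}, each
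\emph{single entry} $X_c(x)$ has Lipschitz constant at most $C/n$.

The symmetry controls the mean of this entry. In case (i), $P$ preserves parity,
while $D^\alpha$ and $s^\beta$ reverse it. A short bond reverses the parity of its
cluster twice. An end of a cut line reverses it once through $\vec s$ and once
through $\xi$. So, under $(\vec s,\xi)\to(-\vec s,-\xi)$, a function $w_c$ off the
spine changes sign once for each tree edge at $c$. By induction $Z_c$ is odd, and
$\Ex X_c=0$. In case (ii), translation invariance makes $\Ex Z_c(x)$ independent
of $x$. Constants are eigenvectors of $A$, so $|\Ex X_c|\le1/2$. In both cases,
Eq.~\eqref{conc} gives
\begin{equation}\label{defect}
\Ex\,\|X_c-\Pi(X_c)\|_4^4\le Ce^{-cn^2}.
\end{equation}

Now insert the projections in $T$ one at a time, descendants first. Each insertion
changes $T$ by a smaller tree sum, in which one cluster carries the extra factor
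$X_c-\Pi(X_c)$. By Eq.~\eqref{holder}, with $1/2+1/4=3/4$, the change is at most
$(Cn)^n\|X_c-\Pi(X_c)\|_4$. When all the projections are in place, only the spine
is left. It is a chain of kernels $A$ and of multipliers bounded by $1$, applied
to a function with $\|\cdot\|_2\le1$, so its value is at most $1$ in modulus. Thus
\[
\big(\Ex|T|^2\big)^{1/2}\le1+n\,(Cn)^ne^{-cn^2}\le C ,
\]
which proves (C).

\medskip
To prove (D), we build a large mean field on one spin. Put a spin with $m_0=1$
and $U_0=0$ at the origin. Put spins with $m_j=\delta$ and $U_j=-s_j^z$ at the
other points of $\mathbb Z^3$ in the double cone $\cos^2\vartheta\ge2/3$, out to a
large radius. Let $L$ be the Langevin function, and set
\[
\kappa=L(1)\sum_jJ_{0j}^{zz},\qquad\gamma=g\kappa .
\]
Every $J^{zz}_{0j}$ is at least $\delta/r_{0j}^3$, so $\kappa$ is of order
$\delta\log N$. The off-diagonal components of $\sum_jJ_{0j}$ vanish by
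reflection symmetry. Add a uniform field $h$ along $z$, and let primes refer to
the cone alone. The ratio of the partition functions and the magnetisation per
spin are
\[
Q(\gamma,h)=\int\frac{{\rm d}\vec s_0}{4\pi}\,e^{hs_0^z}\,
\mu'_{g,h}\big(e^{\gamma\vec s_0\cdot\vec b_0/\kappa}\big),\qquad
\av f=\frac1N\sum_{j\neq0}\mu_g'(s_j^z)+\frac1N\frac{\partial_hQ}{Q}\Big|_{h=0}.
\]

On the disc $|\gamma|\le5$ we have $|g|\bar J'\le C\delta$. The coefficients of
$\vec b_0/\kappa$ have absolute sum at most $C$, so the power series of the
exponential has bounded weight. For small $\delta$, (A) therefore shows that the
first term of $\av f$ is analytic and bounded on the disc. It also shows that, at
$h=0$, $Q$ and $\partial_hQ$ are analytic there and change by $O(\delta)$ when the
spins of the cone are decoupled from each other. After this decoupling the average
factorises. The squares of the coefficients sum to $O(\log^{-2}N)$, so the average
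equals $\exp[\gamma s_0^zL(1+h)/L(1)]+O(\log^{-2}N)$, uniformly for small complex
$h$. At $h=0$ we obtain
\[
Q=\frac{\sinh\gamma}\gamma+O(\epsilon),\qquad
\partial_hQ=\Big[1+\gamma\frac{L'(1)}{L(1)}\Big]
\frac{\rm d}{{\rm d}\gamma}\frac{\sinh\gamma}\gamma+O(\epsilon),\qquad
\epsilon=\delta+\log^{-2}N .
\]

Fix a small $\delta$ and take $N$ large. By Rouch\'e's theorem, $\av f$ has
exactly two poles in the disc, $\gamma_0$ and $\gamma_0^*$, close to
$\pm{\rm i}\pi$. Their residues are $r/N$ and $r^*/N$, with $|r|\ge1/2$. This is
the first claim in (D). On $|\gamma|=5$ the function is bounded, so its coefficient
of $\gamma^k$ is
\[
-2N^{-1}\operatorname{Re}\big(r\gamma_0^{-k-1}\big)+O(5^{-k}).
\]
As $\arg\gamma_0$ is close to $\pi/2$, the first term exceeds $c\,4^{-k}/N$ in
modulus for $k=n$ or $k=n+1$. Choose the radius so that
$e^{n/20}\le N\le e^{n/10}$. Since $4e^{1/10}<5$, the coefficient then exceeds
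$5^{-k}$ in modulus for large $n$. Hence $|\av f_k|\ge(\kappa/5)^k\ge(ck)^k$,
which proves (D).

\medskip
As a check, and as an example of (C), we take Zwanzig's freely rotating dipoles
($U_i=0$, $\lambda=\infty$, $m_i=1$) on the periodic lattice, where
$\sum_jJ_{ij}=0$. Put $q=\vec s\,\vec s^{\,\rm T}-\frac13$,
$S=N^{-1/2}\sum_is_i^z$ and $\psi=N^{-1/2}\sum_i(q_i\vec b_i)^z$. Then
$\cL S=-2S-g\psi$, and cubic symmetry gives $-\mu_g(S\cL S)=2/3$. The operator
$\cL$ is self-adjoint, so the uniform susceptibility $\chi=-\mu_g(S\cL G_zS)$ is
exactly
\[
\chi=\frac1{3(1+\eta)}
-\frac{g\,\mu_g(S\psi)+\eta g^2\mu_g(\psi G_z\psi)}{2(1+\eta)^2},
\]
where $\eta=z/2$, or ${\rm i}\omega\tau_{\rm D}$ in physical units. From
$\cL_0\psi=-8\psi$ and $\cL_0E=-4E$ we find
\[
\mu_g(S\psi)=g\mu_0(S\psi E)+\tfrac12g^2\mu_0(S\psi E^2)+\cdots,\qquad
\mu_g(\psi G_z\psi)=\frac{\mu_0(\psi^2)}{2(4+\eta)}
+g\,\mu_0(\psi^2E)\frac{5+\eta}{2(4+\eta)^2}+\cdots .
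\]
Only pairs and triangles of spins contribute. They give the lattice sums
$\mathcal R=\operatorname{Tr}J^2/3N$, $\mathcal T=\operatorname{Tr}J^3/3N$ and
$\mathcal U=\frac13\sum_j\operatorname{tr}J_{0j}^3$. The second and fourth moments
of a uniform unit vector yield
\[
\mu_0(S\psi E)=\mu_0(\psi^2)=\frac{2\mathcal R}{27},\qquad
\mu_0(S\psi E^2)=\frac{4\mathcal T}{81}-\frac{16\,\mathcal U}{2025},\qquad
\mu_0(\psi^2E)=\frac{2\mathcal T}{81}+\frac{19\,\mathcal U}{2025},
\]
and so
\[
\frac{\chi}{\chi_0}\simeq1-\frac{(g/3)^2\mathcal R}{1+\eta}
\Big[1+\frac\eta{2(4+\eta)}\Big]
-\frac{(g/3)^3}{1+\eta}\Big[\mathcal T-\frac{4\,\mathcal U}{25}
+\Big(\frac{\mathcal T}2+\frac{19\,\mathcal U}{100}\Big)
\frac{\eta(5+\eta)}{(4+\eta)^2}\Big].
\]
The $g^2$ term is Zwanzig's result \cite{zwanzig}, whose other lattice sum
vanishes in this geometry. With the $g^3$ term included, the error in $\chi$ is at
most $Cg^4$ for $|g|\le g_0$, whatever the size and the frequency.

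The perturbative CF hierarchy is thus controlled for dipolar systems of any size,
although its radius of convergence can shrink to zero. Stopping at
$n\sim c/|g|$ in Eq.~\eqref{B} leaves an error of order $\exp(-c/|g|)$, for any
geometry, anisotropy, damping and driving. In the symmetric cases, stopping at
$n\sim e^{c/|g|}$ in Eq.~\eqref{C} leaves one of order $\exp(-e^{c/|g|})$. The
constants have not been optimised, and they deteriorate as the barriers grow. We
leave open whether the logarithm in Eq.~\eqref{C} can be removed, which would make
the series convergent in those cases.

\end{document}
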